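\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Tth}{T_{\rm th}}

\begin{document}

\title{Rigorous validity timescales of the discrete truncated Wigner approximation for quantum spin systems with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete truncated Wigner approximation (DTWA) replaces quantum spin dynamics by an average over classical trajectories. Numerical comparison with a second-order extension has suggested that its validity timescale grows algebraically with the number $N$ of spins within the interaction range. We examine this timescale analytically, taking the exact dynamics as the reference. For arbitrary normalized two-body couplings and pure product initial states, we prove that the error of local observables is at most $Ce^{CJt}/N^2$, independently of the size and dimension of the lattice. The timescale is therefore at least logarithmic in $N$. This cannot be improved in general: for the weak-field Ising quench at full interaction range, and any sufficiently small tolerance, it equals $(3/2\lambda)\ln N+O(1)$, where $\lambda$ is the instability rate of the initial state. We also prove algebraic lower bounds, uniform in the system size, for the strong-field Ising and Heisenberg quenches with a step function interaction. For the Ising chain the bound is linear in $N$, which exceeds the exponents estimated numerically.
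\end{abstract}

\maketitle

\section{Introduction}

Rydberg atoms and trapped ions now realize spin models with long-range interactions in systems too large for exact numerical treatment \cite{Browaeys,Monroe}. With Rydberg dressing, the coupling is nearly constant up to an adjustable distance and falls quickly beyond it \cite{Zeiher}. Interpreting such experiments requires approximate methods whose errors are understood as functions of time and interaction range.

A common choice is the truncated Wigner approximation (TWA) \cite{Polkovnikov}, especially its discrete version (DTWA) \cite{Schachenmayer}, built on the phase space of Wootters \cite{Wootters}. Kunimi, Nagao, Goto, and Danshita \cite{Kunimi} estimated its validity timescale for step function interactions. They compared the two-site R\'enyi entropy of the DTWA with that of a second-order truncation of the Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy \cite{Pucci}. For Ising, XY, and Heisenberg quenches with up to 196 spins, they found a timescale that grows as a power of the number $N$ of connections per spin. As they point out, however, the reference calculation is itself approximate and can diverge.

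Other assessments of the DTWA rest on solvable cases and numerical benchmarks \cite{Sundar,Mori,Truong}, or on the size of the terms dropped from a phase-space equation \cite{Mink,Timofeev}. Rigorous results exist in neighboring settings: semiclassical estimates up to logarithmic times for a fixed number of degrees of freedom \cite{Bouzouina}, and bounds on correlations in permutation-symmetric mean-field systems \cite{PPS,Duerinckx}. They do not control the DTWA on a lattice, where the number of spins is unbounded and each spin carries noise of order one. To our knowledge, neither a general error bound nor a growth law for its validity timescale has been proved.

In this paper, we prove both. We first show that the DTWA reproduces the entire $1/N$ correction to mean-field theory, leaving an error of order $N^{-2}$. We then show that the algebraic law is not general. In the weak-field Ising quench at full range, the DTWA is asymptotically exact throughout the first burst of entanglement and fails during the second, after a logarithmic time. Mathew and Tiesinga \cite{Mathew} remarked on a similar departure of the continuous TWA in few-mode condensates, and the quantum return map behind it was found by Paul for a particle on a line \cite{Paul}. We derive that map for spins, obtain its DTWA counterpart, and prove that the two give different entropies. Finally, we prove algebraic lower bounds for two quenches at finite range.

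The rest of the paper has the following structure. Section~\ref{sec:model} defines the models and the DTWA. Section~\ref{sec:general} gives the validity criterion and the general bound, Sec.~\ref{sec:threshold} treats the individual quenches, and Sec.~\ref{sec:compare} relates them to the numerical estimates. Section~\ref{sec:summary} is a summary. The proofs are in Appendices~\ref{app:general}--\ref{app:algebraic}.

\section{Model and methods}\label{sec:model}

\subsection{Model}

We set $\hbar=1$ and consider $M$ spins with Pauli operators $\hat{\bm\sigma}_i$ and Hamiltonian
\begin{equation}
\hat H=\frac12\sum_{i<j}\hat{\bm\sigma}_i\cdot K_{ij}\hat{\bm\sigma}_j+\frac12\sum_i\bm h_i\cdot\hat{\bm\sigma}_i .
\end{equation}
The fields are arbitrary. The real $3\times3$ matrices $K_{ij}=K_{ji}^{T}$, with $K_{ii}=0$, satisfy
\begin{equation}
\sum_j\|K_{ij}\|\le J,\qquad \|K_{ij}\|\le J/N \label{eq:K}
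\end{equation}
for some $N\ge1$. The initial state is a pure product state with Bloch vectors $\bm n_i$.

The main example is the step function interaction of range $R\ge2$, on a box in $\mathbb Z^D$ with open boundaries and sides at least $R$:
\begin{equation}
k_{ij}=\begin{cases}J/N,&0<|i-j|\le R,\\0,&\text{otherwise}.\end{cases}\label{eq:step}
\end{equation}
Here $N$, which is of order $R^D$, counts the nonzero lattice vectors of length at most $R$. It is the quantity $N_r$ of Ref.~\cite{Kunimi}, and $J$ is normalized as there. By \emph{full range} we mean that all pairs are coupled, with $k_{ij}=J/N$ and $N=M$. We study two of the quenches of Ref.~\cite{Kunimi}, the first after a global rotation:
\begin{align}
&K_{ij}=-k_{ij}\bm e_z\bm e_z^T,\quad \bm h_i=-h\bm e_x,\quad \bm n_i=\bm e_x &&\text{(Ising)},\\
&K_{ij}=k_{ij}I,\quad \bm h_i=h\bm e_x,\quad \bm n_i=\pm\bm e_z &&\text{(Heisenberg)}.
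\end{align}
In the second case the sign alternates along each row parallel to the first lattice axis, as in the N\'eel state.

\subsection{Reduced density matrices in the DTWA}

The DTWA evolves classical vectors according to
\begin{equation}
\dot{\bm s}_i=\Big(\bm h_i+\sum_jK_{ij}\bm s_j\Big)\times\bm s_i,\qquad \bm s_i(0)=\bm n_i+\bm\xi_i .\label{eq:eom}
\end{equation}
We use the standard four-point sampling. Each $\bm\xi_i$ is perpendicular to $\bm n_i$, and all transverse components are independent random signs. Denoting the average by $\E$, we have $|\bm s_i|=\sqrt3$ and
\begin{equation}
\E\,\bm s_i(0)=\bm n_i,\qquad \E\,\bm s_i(0)\bm s_i(0)^T=I .\label{eq:sampling}
\end{equation}
The exact reduced density matrix $\hat\rho_A(t)$ of a set $A$ of sites is approximated by
\begin{equation}
\hat\rho^\W_A(t)=\E\bigotimes_{i\in A}\frac{1+\bm s_i(t)\cdot\hat{\bm\sigma}_i}{2}.
\end{equation}
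The quantity $-\ln\Tr(\hat\rho_A^\W)^2$ is the DTWA R\'enyi entropy of Ref.~\cite{Kunimi}.

\section{Results}

\subsection{Validity criterion and a general error bound}\label{sec:general}

Let $S(t)$ be the mean of $-\ln\Tr\hat\rho_{ij}^2$ over nearest-neighbor pairs along the first lattice axis, and let $S^\W(t)$ be its DTWA value. We adopt the criterion of Ref.~\cite{Kunimi}, with the exact entropy in place of the second-order BBGKY one:
\begin{equation}
\Delta(t)=\frac{|e^{-S^\W(t)}-e^{-S(t)}|}{e^{-S^\W(t)}},\qquad \Tth=\inf\{t\ge0:\Delta(t)>\epsilon\}.
\end{equation}
Let $\mathcal E(t)$ be the mean of $\|\hat\rho_{ij}-\hat\rho^\W_{ij}\|_1$ over the same pairs. Both matrices are bounded, Hermitian, and of unit trace, so their purities are at least $1/4$. Hence $\Delta\le C\mathcal E$. Throughout, $C$ and $c$ denote positive constants independent of $N$, $M$, and $t$.

\begin{theorem}\label{th:general}
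Assume Eq.~\eqref{eq:K}. For every pure product initial state, every set $A$ of $k$ sites, and all $t\ge0$,
\begin{equation}
\|\hat\rho_A(t)-\hat\rho_A^\W(t)\|_1\le \frac{C_k e^{C_kJt}}{N^2},
\end{equation}
where $C_k$ depends only on $k$. In particular, $J\Tth\ge c\ln(c\epsilon N^2)$ with a universal constant $c$.
\end{theorem}

The proof is in Appendix~\ref{app:general}. Connected two-spin correlations are of order $1/N$, so the DTWA gives all their components correctly at that order.

The power of $N$ is optimal, as the solvable Ising case \cite{Schachenmayer,Sundar} shows. For a single bond of strength $J/N$ and $h=0$, the exact value of $\langle\hat\sigma_1^x\hat\sigma_2^x\rangle$ is 1, whereas the DTWA gives $\cos^2(Jt/N)$. The second condition in Eq.~\eqref{eq:sampling} also matters. With the two-point sampling $\xi_i^y=\xi_i^z$, the same example has an error $|\sin(2Jt/N)|$ in $\langle\hat\sigma_1^y\hat\sigma_2^y\rangle$.

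\subsection{Threshold time}\label{sec:threshold}

\subsubsection{Ising model in a weak field}

We begin with the Ising quench at full range and $0<h<J$. Define $\alpha\in(0,\pi/2)$, $\lambda$, and $t_1$ by
\begin{equation}
h=J\cos^2\alpha,\qquad\lambda=\sqrt{h(J-h)},\qquad e^{2\lambda t_1}=16N\sin^3\alpha\cos\alpha .\label{eq:t1}
\end{equation}
The direction $\bm e_x$ is a fixed point of the mean-field equation with instability rate $\lambda$. Two orbits $\bm m_\pm(\tau)=(x,\pm y,\pm z)$ leave it and return to it:
\begin{equation}
x=1-2\sin^2\alpha\sech^2\lambda\tau,\quad y=2\sin^2\alpha\sech\lambda\tau\tanh\lambda\tau,\quad z=\sin2\alpha\sech\lambda\tau .\label{eq:orbit}
\end{equation}
For a random variable $q$, consider the two-site state obtained by following these orbits with a random time shift:
\begin{equation}
\hat\varrho_q(u)=\E\,\hat\varrho\big(u+\lambda^{-1}\ln|q|\big),\qquad
\hat\varrho(\tau)=\frac12\sum_\pm\left[\frac{1+\bm m_\pm(\tau)\cdot\hat{\bm\sigma}}2\right]^{\otimes2}.
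\end{equation}
Let $(q_0,p_0)$ be centered Gaussian variables with variances $1/(2\sin2\alpha)$ and correlation coefficient $\cos2\alpha$. The density of $q_0$ is $|\phi_0|^2$. Let $q_1$ have the density $|U\phi_0|^2$, where
\begin{equation}
\phi_0(q)=\Big(\frac{\sin2\alpha}{\pi}\Big)^{1/4}\exp\Big(\frac i2e^{2i\alpha}q^2\Big),\qquad
(U\phi)(q)=\int\frac{dp}{\sqrt{2\pi}}\,e^{iqp}\,\frac{\phi(1/p)}{|p|}.\label{eq:U}
\end{equation}
The unitary $U$ is the even-parity form of Paul's return map \cite{Paul}.

\begin{theorem}\label{th:log}
For the full-range Ising quench with $0<h<J$, the following hold as $N\to\infty$.

(i) Uniformly for $0\le t\le2t_1$, both $\hat\rho_{ij}(t)$ and $\hat\rho^\W_{ij}(t)$ equal $\hat\varrho_{q_0}(t-t_1)+o(1)$.

(ii) Uniformly for $2t_1\le t\le4t_1$,
\begin{equation}
\hat\rho_{ij}(t)=\hat\varrho_{q_1}(t-3t_1)+o(1),\qquad
\hat\rho^\W_{ij}(t)=\hat\varrho_{q_0^2p_0}(t-3t_1)+o(1).
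\end{equation}

(iii) For large $u$, the R\'enyi entropy of $\hat\varrho_{q_1}(u)$ is at most $Ce^{-3\lambda u/4}$, and that of $\hat\varrho_{q_0^2p_0}(u)$ is at least $ce^{-\lambda u/2}$. Consequently, there is $\epsilon_0>0$, depending only on $h/J$, such that for each fixed $0<\epsilon<\epsilon_0$,
\begin{equation}
\Tth=\frac{3\ln N}{2\sqrt{h(J-h)}}+O(1).\label{eq:loglaw}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:log}. Mean-field theory predicts zero entropy and fails at $t_1+O(1)$, so the DTWA lasts three times as long. In the tail of the second excursion it overestimates the entropy by an arbitrarily large factor. Equation~\eqref{eq:loglaw} shows that the logarithm in Theorem~\ref{th:general} is optimal up to its prefactor.

\subsubsection{Ising model in a strong field}

For $h>J$ the initial state is stable, and the timescale is much longer.

\begin{theorem}\label{th:ising}
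For the Ising quench with the interaction \eqref{eq:step} and $h>J$,
\begin{equation}
\mathcal E(t)\le C\left(\frac{1+Jt}{R}\right)^{D/(2D+2)},
\end{equation}
where $C$ depends only on $D$ and $h/J$. Hence $1+J\Tth\ge c\,\epsilon^{2+2/D}N^{1/D}$.
\end{theorem}

The difficulty is that a classical spin has length $\sqrt3$, so the sampled configurations lie far above the classical ground state. Nearby spins, however, rotate almost rigidly together. Their average therefore keeps a length close to 1 for a time of order $R/J$, and energy conservation then confines it. This is a coarse-grained form of the energy-Casimir method \cite{Holm}; see Appendix~\ref{app:algebraic}.

\subsubsection{Heisenberg model}

The same rigidity keeps the uniform magnetization of a N\'eel state small.

\begin{theorem}\label{th:heis}
For the Heisenberg quench with the interaction \eqref{eq:step} and any $h$,
\begin{equation}
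\mathcal E(t)\le C(1+Jt)^{3/2}R^{-1/2},
\end{equation}
where $C$ depends only on $D$. Hence $1+J\Tth\ge c\,\epsilon^{2/3}N^{1/(3D)}$.
\end{theorem}

The proofs of Theorems~\ref{th:ising} and \ref{th:heis} show that both the exact and the DTWA local states stay near a product state. They use only that the sampled spins are independent and bounded and have the correct mean. They therefore cover other unbiased sampling schemes as well.

\subsection{Comparison with the numerical estimates}\label{sec:compare}

The data of Ref.~\cite{Kunimi} measure the difference between two truncations, and the Ising data use a modified sampling. Our theorems do not contradict those data, but they restrict what can be inferred about the true error.

For the Ising chain, Ref.~\cite{Kunimi} draws guide lines with exponents 0.5 and 0.75. By Theorem~\ref{th:ising}, the true threshold time for $h>J$ grows with exponent at least 1. In two dimensions our lower bound of $1/2$ lies between the guide values 0.4 and 0.6. For $h<J$ at full range and small tolerance, Theorem~\ref{th:log} excludes every positive exponent. For the Heisenberg model, Theorem~\ref{th:heis} proves at least algebraic growth, with an exponent below the numerical values 0.5--1.0.

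\section{Summary}\label{sec:summary}

We compared the DTWA with the exact dynamics of spin-$\frac12$ systems with $N$ connections per spin. Its local error is $O(N^{-2})$ at fixed time, uniformly in the system size, and its validity timescale is always at least logarithmic. The timescale is exactly logarithmic for the unstable Ising quench at full range. It is at least algebraic for the stable Ising and Heisenberg quenches.

Several questions remain open. We do not claim that the exponents in Theorems~\ref{th:ising} and \ref{th:heis} are optimal. The constant $\epsilon_0$ is determined by the explicit states in Theorem~\ref{th:log}(ii), but we have not evaluated whether it exceeds the tolerance $1/10$ of Ref.~\cite{Kunimi}. For the XY quench, and for the weak-field Ising quench at less than full range, only Theorem~\ref{th:general} applies.

\appendix

\section{Derivation of the general error bound}\label{app:general}

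In this appendix, we prove Theorem~\ref{th:general}. We set $J=1$ and write $X\lesssim Y$ for $|X|\le Ce^{Ct}Y$, with $C$ depending only on the number of sites involved.

Let $\bm m_i(t)$ solve Eq.~\eqref{eq:eom} with $\bm m_i(0)=\bm n_i$. We pass to the frame in which spin $i$ rotates with the field $\bm h_i+\sum_jK_{ij}\bm m_j(t)$. This deterministic local rotation preserves trace distances and Eq.~\eqref{eq:K}, although $K_{ij}$ becomes time dependent. With $\hat{\bm d}_i=\hat{\bm\sigma}_i-\bm n_i$ and $\bm d_i=\bm s_i-\bm n_i$, the two dynamics become
\begin{equation}
\hat H=\frac12\sum_{i<j}\hat{\bm d}_i\cdot K_{ij}\hat{\bm d}_j,\qquad
\dot{\bm s}_i=\bm F_i\times\bm s_i,\quad \bm F_i=\sum_jK_{ij}\bm d_j ,
\end{equation}
where a scalar has been dropped from $\hat H$. Define the tensors $\Gamma_A=\langle\bigotimes_{i\in A}\hat{\bm d}_i\rangle$ and $\Gamma_A^\W=\E\bigotimes_{i\in A}\bm d_i$, which vanish at $t=0$ for nonempty $A$. Let $\mu_k$ and $\mu_k^\W$ be the largest moduli of their components over $|A|=k$. It suffices to prove $\Gamma_A-\Gamma^\W_A\lesssim N^{-2}$ for every $A$. We first establish, in both theories,
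\begin{equation}
\mu_2\lesssim N^{-1},\qquad \mu_k\lesssim N^{-2}\quad(k\ge4).\label{eq:apriori}
\end{equation}

\subsection{Quantum correlations}

We use a site-resolved version of Pickl's counting method \cite{Pickl}. Let $\hat Q_i=(1-\bm n_i\cdot\hat{\bm\sigma}_i)/2$, $\hat Q_A=\prod_{i\in A}\hat Q_i$, and $\beta_k=\max_{|A|=k}\|\hat Q_A\psi(t)\|$, with $\beta_0=1$ and $\beta_{-1}=0$. Since $(1-\hat Q_j)\hat d_j^a(1-\hat Q_j)=0$,
\begin{equation}
\hat d_j^a=\hat d_j^a\hat Q_j+\hat b_j^\dagger,\qquad \hat b_j^\dagger=\hat Q_j\hat d^a_j(1-\hat Q_j).\label{eq:split}
\end{equation}
For any vector $\varphi$ and $j\ne l$, we have $\langle\hat b_j^\dagger\varphi,\hat b_l^\dagger\varphi\rangle=\langle\hat b_l\varphi,\hat b_j\varphi\rangle$. Thus, for any numbers $f_j$,
\begin{equation}
\Big\|\sum_jf_j\hat b_j^\dagger\varphi\Big\|\le\sum_j|f_j|\,\|\hat b_j\varphi\|+\Big(\sum_j|f_j|^2\|\hat b_j^\dagger\varphi\|^2\Big)^{1/2},\label{eq:field}
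\end{equation}
and here $\|\hat b_j\varphi\|\le2\|\hat Q_j\varphi\|$.

The growth rate of $\|\hat Q_A\psi\|$ is at most $\|\hat Q_A\hat H(1-\hat Q_A)\psi\|$. Bonds outside $A$ do not contribute. A bond inside $A$ contributes at most $C\beta_{k-2}/N$. The bonds from a given $i\in A$ to the outside give a bounded operator on site $i$ times $\sum_{j\notin A}K_{ij}\hat{\bm d}_j\hat Q_{A\setminus i}\psi$. By Eqs.~\eqref{eq:split} and \eqref{eq:field} and $\sum_j\|K_{ij}\|^2\le1/N$, this has norm at most $C(\beta_k+N^{-1/2}\beta_{k-1})$. Therefore
\begin{equation}
\beta_k(t)\le C\int_0^t\big(\beta_k+N^{-1/2}\beta_{k-1}+N^{-1}\beta_{k-2}\big)dt' .
\end{equation}
Gronwall's inequality and induction give $\beta_k\lesssim N^{-k/2}$. Inserting Eq.~\eqref{eq:split} into each factor of $\Gamma_A$ puts one $\hat Q_i$ on the left or on the right for every $i\in A$. Hence $\mu_k\le C\sum_l\beta_l\beta_{k-l}\lesssim N^{-k/2}$, which implies Eq.~\eqref{eq:apriori}.

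\subsection{Classical correlations}

Here we resample initial data, as in the Glauber calculus of Ref.~\cite{Duerinckx}. Let $\partial_j$ be a unit directional derivative with respect to $\bm s_j(0)$, in the convex domain where all $|\bm s_i(0)|\le\sqrt3$. Then
\begin{equation}
\partial_j\dot{\bm s}_i=\bm F_i\times\partial_j\bm s_i+\Big(\sum_nK_{in}\partial_j\bm s_n\Big)\times\bm s_i .
\end{equation}
Gronwall's inequality for the maximum over all $i$ gives $\partial_j\bm s_i\lesssim1$. Applying it to the maximum over $i\ne j$, with the term $n=j$ as a source, gives $\partial_j\bm s_i\lesssim1/N$ for $i\ne j$. It follows that $\partial_j\bm F_i\lesssim1/N$ for all $i$.

The second derivative $\partial_j\partial_l\bm s_i$ starts from zero and obeys the same linear equation with the added source $\partial_j\bm F_i\times\partial_l\bm s_i+\partial_l\bm F_i\times\partial_j\bm s_i$. This source is $\lesssim N^{-1}$ for all $i$ and $\lesssim N^{-2}$ for $i\ne j,l$. The same two steps give $\partial_j\partial_l\bm s_i\lesssim N^{-2}$ for distinct $i,j,l$.

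Write $\bm d_i=\bm\xi_i+\bm\eta_i$ with $\bm\eta_i=\int_0^t\bm F_i\times\bm s_i\,dt'$, so that $|\bm\eta_i|\le2\sqrt3$. Let $D_jY$ be the change in $Y$ when $\bm\xi_j$ is replaced by an independent copy. We have shown that
\begin{equation}
D_j\bm F_i\lesssim N^{-1}\ \ (\text{all }i,j),\qquad D_j\bm\eta_i\lesssim N^{-1},\quad D_jD_l\bm\eta_i\lesssim N^{-2}\ \ (i,j,l\text{ distinct}).\label{eq:resample}
\end{equation}
Independence gives $\|\sum_jK_{ij}\bm\xi_j\|_{L^4}\le CN^{-1/2}$. Thus $\max_i\|\bm F_i\|_{L^4}\le CN^{-1/2}+C\int_0^t\max_i\|\bm F_i\|_{L^4}dt'$, and
\begin{equation}
\|\bm F_i\|_{L^4}+\|\bm\eta_i\|_{L^4}\lesssim N^{-1/2}.\label{eq:L4}
\end{equation}

Now expand $\Gamma_A^\W$ in $\bm\xi$ and $\bm\eta$. Terms without $\bm\eta$ vanish. If a term contains $\bm\xi_j$, we may apply $D_j$ to its product of $\bm\eta$ factors without changing the modulus of the mean, since $\E\bm\xi_j=0$. For $k=2$, Eqs.~\eqref{eq:resample} and \eqref{eq:L4} give $\mu_2^\W\lesssim1/N$. For $k\ge4$ there are three cases. With four or more factors $\bm\eta$, we use Eq.~\eqref{eq:L4}. With three, one $D_j$ is available, and the product rule gives $N^{-1}(N^{-1/2})^2$. With one or two, $D_jD_l$ is available, and we use Eq.~\eqref{eq:resample}. Each case is $\lesssim N^{-2}$, which proves Eq.~\eqref{eq:apriori}.

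\subsection{Comparison of the two hierarchies}

The classical tensors obey
\begin{equation}
\dot\Gamma^\W_A=\sum_{i\in A}\sum_{j\ne i}\E\Big\{\big[(K_{ij}\bm d_j)\times(\bm n_i+\bm d_i)\big]\otimes\bigotimes_{l\in A\setminus i}\bm d_l\Big\},\label{eq:hier}
\end{equation}
where the square bracket occupies the slot of site $i$. The quantum tensors obey the same equation, with the two factors $\hat{\bm d}_j$ symmetrized when $j\in A$. This follows from $2[a\otimes b,a'\otimes b']=[a,a']\otimes\{b,b'\}+\{a,a'\}\otimes[b,b']$. The repeated factors reduce as
\begin{align}
\tfrac12\{\hat d_j^a,\hat d_j^b\}&=\delta^{ab}-n_j^an_j^b-n_j^a\hat d_j^b-n_j^b\hat d_j^a,\\
d_j^ad_j^b&=\delta^{ab}-n_j^an_j^b-n_j^ad_j^b-n_j^bd_j^a+T_j^{ab},\qquad T_j=\bm s_j\bm s_j^T-I .
\end{align}
The two linear hierarchies are therefore identical apart from the terms containing $T_j$. For $k=1$ there is no such term, and $\mu_1\le C\int(\mu_1+\mu_2)dt'$ gives $\mu_1\lesssim1/N$ in both theories.

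Each extra term is a coefficient of size $O(1/N)$ times $\E G$, where $G$ is a component of $T_j$ multiplied by a polynomial in the other spins of $A$. By Eq.~\eqref{eq:sampling}, $\E G=0$ at $t=0$. Moreover, $\dot G=\sum_{i\in A}\bm F_i\cdot\bm G_i$ with polynomials $\bm G_i$ in the spins of $A$, and
\begin{equation}
\E[\bm F_i\cdot\bm G_i(t)]=\E\big\{\bm F_i\cdot[\bm G_i(t)-\bm G_i(0)]\big\}+\E\big\{\bm F_i\cdot[\bm G_i(0)-\E\bm G_i(0)]\big\}+\E\bm F_i\cdot\E\bm G_i(0).
\end{equation}
The first term is $\lesssim1/N$ by Eq.~\eqref{eq:L4}, the second by resampling the sites of $A$, and the third by the bound on $\mu_1^\W$. All extra terms are thus $\lesssim N^{-2}$.

For $k=3$, Eq.~\eqref{eq:hier} now gives, in both theories,
\begin{equation}
\mu_3\le C\int_0^t\Big(\mu_3+\mu_4+\frac{\mu_1+\mu_2}N\Big)dt'+\frac{Ce^{Ct}}{N^2},
\end{equation}
so $\mu_3\lesssim N^{-2}$. Let $e_k$ be the largest modulus of a component of $\Gamma_A-\Gamma_A^\W$ over $|A|=k$. We have $e_k\lesssim N^{-2}$ for $k\ge3$. Subtracting the hierarchies for $k=1,2$ gives
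\begin{equation}
e_1+e_2\le C\int_0^t(e_1+e_2+e_3)\,dt'+Ce^{Ct}N^{-2}.
\end{equation}
Gronwall's inequality completes the proof.\hfill$\square$

\section{Details of the weak-field Ising quench}\label{app:log}

In this appendix, we prove Theorem~\ref{th:log}. Constants may depend on $h$ and $J$.

\subsection{Quantum motion along the orbit}

Up to a constant, the Hamiltonian is
\begin{equation}
\hat H=h\Big(\hat n+\frac12\Big)-\frac J{4N}\Big(\sum_i\hat\sigma_i^z\Big)^2,\qquad \hat n=\sum_i\hat Q_i,\quad \hat Q_i=\frac{1-\hat\sigma_i^x}2 .
\end{equation}
Let $\ket{\rightarrow}$ and $\ket{\leftarrow}=\hat\sigma^z\ket{\rightarrow}$ be the eigenstates of $\hat\sigma^x$ with eigenvalues $1$ and $-1$. The unit spinor with Bloch vector $\bm m_+(\tau)$ is
\begin{equation}
\chi(\tau)=e^{\Phi}\big(\ket{\rightarrow}+w\ket{\leftarrow}\big),\qquad w=\frac{z-iy}{1+x}=\frac{\sin\alpha}{\cosh(\lambda\tau+i\alpha)},\qquad
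\Phi=-\int_{-\infty}^\tau\frac{w^*\dot w}{1+|w|^2}d\tau' .
\end{equation}
This phase gives $\langle\chi,\dot\chi\rangle=0$ and $\nu\equiv\|\dot\chi\|=|\dot w|/(1+|w|^2)$. For $f\in L^2(\mathbb R)$, define
\begin{equation}
\cJ f=\Big(\frac N{8\pi}\Big)^{1/4}\int f\gamma\,\big[\chi^{\otimes N}+(\hat\sigma^x\chi)^{\otimes N}\big]d\tau,\qquad
\gamma=\dot w^{1/2}\exp\Big(\frac{iJ}2\int_{-\infty}^\tau wz\,d\tau'\Big).
\end{equation}
From $\dot x=Jyz$, the exponential has modulus $[(1+x)/2]^{1/2}$, so $|\gamma|^2=\nu$. We need three properties of $\cJ$.

First,
\begin{equation}
\|\cJ f\|\le C\|f\|_2,\qquad\|\hat Q_i\cJ f\|\le C\|wf\|_2 .\label{eq:Jbound}
\end{equation}
Indeed, $|\langle\chi(\tau),\chi(\tau')\rangle|^N\le\exp[-N|\bm m_+(\tau)-\bm m_+(\tau')|^2/8]$. The orbit has finite length and its unit tangent has limits at both ends. It therefore splits into finitely many arcs on which chords are comparable to arc lengths. The integral of the overlap against the arc length $\nu\,d\tau'$ is thus at most $CN^{-1/2}$, and Schur's test gives the first bound. The second follows in the same way from $\hat Q\chi=e^\Phi w\ket{\leftarrow}$.

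Second, for an operator $\hat O$ on two sites,
\begin{equation}
\langle\cJ f,\hat O\cJ f\rangle\to\int|f(\tau)|^2\Tr[\hat O\hat\varrho(\tau)]\,d\tau .\label{eq:Jobs}
\end{equation}
For $f\in C_c^\infty$, the overlap between the two orbits is exponentially small. On one orbit, $\langle\chi(\tau),\chi(\tau+v/\sqrt N)\rangle^N\to e^{-\nu^2v^2/2}$ with a Gaussian majorant, and integration over $v$ gives Eq.~\eqref{eq:Jobs}. It extends to $f\in L^2$ by Eq.~\eqref{eq:Jbound}. In particular, $\|\cJ f\|\to\|f\|_2$.

Third, for $f\in C_c^\infty$ and all real $u$,
\begin{equation}
\|e^{-i\hat Hu}\cJ f-\cJ f(\cdot-u)\|\le C_fe^{2\lambda|u|}/N .\label{eq:Jprop}
\end{equation}
By parity it is enough to treat one orbit. Put $P=1-w^2$. On $(\ket{\rightarrow}+w\ket{\leftarrow})^{\otimes N}$, the operator $\hat n$ acts as $w\partial_w$, and $\sum_i\hat\sigma_i^z$ acts as $Nw+P\partial_w$. Write $f\gamma\,d\tau=A\,dw$, and let a prime denote $\dot w^{-1}d/d\tau$. We integrate by parts, using $w-P\Phi'=z$ and $w\Phi'=-(1-x)/2$. Then $\hat H$ replaces $A$ by
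\begin{equation}
N\Big[\frac h2(1-x)-\frac J4z^2\Big]A+gA'+\frac12(g'-Jwz)A-\frac J{4N}\big[P(PA)'\big]',
\end{equation}
where $g=-hw+JPz/2=-i\dot w$. The first bracket vanishes by Eq.~\eqref{eq:orbit}. The choice of $\gamma$ makes the next two terms add up to $-i\dot f\gamma/\dot w$. For the last term, $|\dot w|\ge ce^{-\lambda|\tau|}$, while $w$, $\ddot w/\dot w$, $\dot\gamma/\gamma$, and their derivatives are bounded. Hence
\begin{equation}
\hat H\cJ f=\cJ(-i\dot f+r),\qquad|r|\le CN^{-1}e^{2\lambda|\tau|}\big(|f|+|\dot f|+|\ddot f|\big).
\end{equation}
Duhamel's formula and Eq.~\eqref{eq:Jbound} give Eq.~\eqref{eq:Jprop}.

\subsection{Quantum return map}

Identify the symmetric state with $n$ flipped spins with the $n$th number state of a boson $\hat a$. Introduce canonical operators by
\begin{equation}
\hat a=\frac{e^{i\alpha}\hat q-e^{-i\alpha}\hat p}{\sqrt{2\sin2\alpha}},\qquad[\hat q,\hat p]=i .
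\end{equation}
The initial state is the vacuum, whose wave function is $\phi_0(q)$. On finite combinations of number states, $\hat H$ (extended by zero for $n>N$) converges to
\begin{equation}
\hat H_2=h\Big(\hat a^\dagger\hat a+\frac12\Big)-\frac J4(\hat a+\hat a^\dagger)^2=\frac\lambda2(\hat q\hat p+\hat p\hat q).
\end{equation}
These states are analytic vectors of $\hat H_2$ and form a core. Convergence on a core implies that $e^{-i\hat Hu}\to e^{-i\hat H_2u}$ strongly, uniformly for bounded $u$ \cite{ReedSimon}. The limit is the dilation $(e^{i\hat H_2u}\phi)(q)=e^{\lambda u/2}\phi(e^{\lambda u}q)$.

Let $(Vf)(q)=f(\lambda^{-1}\ln|q|)/\sqrt{2\lambda|q|}$, a unitary map onto the even functions. We claim that
\begin{equation}
e^{i\hat Ht_1}\cJ f\to\kappa Vf,\qquad|\kappa|=1,\label{eq:match}
\end{equation}
with $\kappa$ independent of $f$. By density we may take $f\in C_c^\infty$. For fixed $L$, Eq.~\eqref{eq:Jprop} gives
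\begin{equation}
e^{i\hat Ht_1}\cJ f=e^{i\hat HL}\cJ f(\cdot+t_1-L)+O(e^{-2\lambda L}).
\end{equation}
Put $q_*=e^{\lambda(\tau+L)}$. At the argument $\tau-t_1+L$, Eq.~\eqref{eq:t1} gives $\sqrt Nw\to\zeta=e^{i\alpha}q_*/\sqrt{2\sin2\alpha}$ and $N\Phi\to-|\zeta|^2/2$. Thus $\chi^{\otimes N}$ converges in norm to the coherent state of amplitude $\zeta$, which is $\phi_0(q-q_*)$. Also, $N^{1/4}\gamma$ tends to a constant times $q_*^{1/2}$. Substituting $q'=\pm e^{\lambda\tau}$ on the two orbits, we find
\begin{equation}
e^{i\hat HL}\cJ f(\cdot+t_1-L)\to{\rm const}\times\int(Vf)(q')\,e^{\lambda L}\phi_0\big(e^{\lambda L}(q-q')\big)\,dq' .
\end{equation}
As $L\to\infty$, the kernel is a multiple of an approximate identity. This proves Eq.~\eqref{eq:match}, and $|\kappa|=1$ follows from $\|\cJ f\|\to\|f\|_2$.

Let $\Theta$ be complex conjugation in the number basis. It commutes with $\hat H$ and maps $(\hat q,\hat p)$ to $(-\hat p,-\hat q)$. On even wave functions it is therefore conjugation followed by the Fourier transform, up to a phase. Since $w(\tau)^*=w(-\tau)$, both $\Theta\chi(\tau)$ and $\gamma(\tau)^*$ equal the values of $\chi$ and $\gamma$ at $-\tau$, up to constant phases. Hence $\Theta\cJ f$ is a phase times $\cJ\tilde f$, where $\tilde f(\tau)=f(-\tau)^*$.

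Let $\simeq$ denote equality up to an overall phase and a vector of norm $o(1)$. For $\phi=Vf$, two applications of Eq.~\eqref{eq:match} give
\begin{equation}
e^{-2i\hat Ht_1}\phi\simeq e^{-i\hat Ht_1}\cJ f=\Theta e^{i\hat Ht_1}\Theta\cJ f\simeq\Theta V\tilde f\simeq U\phi ,
\end{equation}
because $(V\tilde f)(q)=\phi(1/q)^*/|q|$. For each fixed $k\ge0$, therefore,
\begin{equation}
\psi(2kt_1)\simeq U^k\phi_0,\qquad\psi\big((2k+1)t_1\big)\simeq\cJ V^{-1}U^k\phi_0 .
\end{equation}

To obtain uniformity in time, take any sequence $t=(2k+1)t_1+u_N$ with $|u_N|\le t_1$. Along a subsequence, one of three cases occurs.

(a) If $u_N\to u$, Eqs.~\eqref{eq:Jobs} and \eqref{eq:Jprop} and density give $\hat\rho_{ij}\to\hat\varrho_{q}(u)$, where $q$ has density $|U^k\phi_0|^2$.

(b) If both $|u_N|$ and $t_1-|u_N|$ diverge, Eqs.~\eqref{eq:Jprop} and \eqref{eq:Jbound} and density give $\langle\hat Q_i\rangle\to0$.

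(c) If $t_1-|u_N|$ converges, the state tends to a fixed bosonic vector up to a phase. Since $\hat n/N$ is bounded by 1 and tends strongly to zero, again $\langle\hat Q_i\rangle=\langle\hat n\rangle/N\to0$.

In the last two cases, both $\hat\rho_{ij}$ and $\hat\varrho_q(u_N)$ tend to the projector on $\ket{\rightarrow\rightarrow}$. This proves the quantum statements in (i) and (ii).

\subsection{Return map of the DTWA}

Now let $\bm m=(x,y,z)=N^{-1}\sum_i\bm s_i$ and $T=N^{-1}\sum_i(\bm s_i\bm s_i^T-I)$. Equation~\eqref{eq:eom} gives
\begin{equation}
\dot{\bm m}=-(h\bm e_x+Jz\bm e_z)\times\bm m+\frac JN\bm e_z\times T\bm e_z .\label{eq:collective}
\end{equation}
Define
\begin{equation}
X=z\sin\alpha-y\cos\alpha,\quad Y=-z\sin\alpha-y\cos\alpha,\quad(q,p)=\sqrt{\frac N{2\sin2\alpha}}\,(X,Y).
\end{equation}
By the central limit theorem, $(q,p,\sqrt NT)$ converges in distribution at $t=0$, and $(q,p)$ has the limit $(q_0,p_0)$. By Skorokhod's representation, we may treat a sequence of samples along which these quantities converge, with $q_0p_0\ne0$. Constants in this subsection may depend on the sequence.

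All spins feel the same field up to $O(1/N)$, so $\|T(t)\|\le\|T(0)\|+Ct/N$. The last term of Eq.~\eqref{eq:collective} is thus $O(N^{-3/2})$ for $t\le4t_1$. Without it, $|\bm m|^2$ and $x_0=x+Jz^2/(2h)$ would be conserved. Both therefore equal $1+O(1/N)$ and change by only $o(1/N)$. Eliminating $x$, we obtain
\begin{gather}
\dot X=\lambda X+O(|z|^3+N^{-3/2}),\qquad\dot Y=-\lambda Y+O(|z|^3+N^{-3/2}),\label{eq:XY}\\
XY=(|\bm m|^2-x_0^2)\cos^2\alpha+O(z^4+z^2/N).\label{eq:integral}
\end{gather}

\emph{Departure.} The quantity $r=|X|+|Y|+N^{-1/2}$ satisfies $\dot r\le\lambda r+Cr^3$. Hence $r\le CN^{-1/2}e^{\lambda t}$ for $t\le t_1-L_0$, with $L_0$ a large constant. Put $b=8\sin^2\alpha\cos\alpha$. Integrating Eq.~\eqref{eq:XY} up to $t=t_1+u$, with fixed $u\le-L_0$, gives
\begin{equation}
X=bq_0e^{\lambda u}+O(e^{3\lambda u})+o(1).
\end{equation}
By equicontinuity, $\bm m(t_1+u)$ has locally uniform subsequential limits. Each limit solves the mean-field equation with $|\bm m|=x_0=1$ and is not constant, so it is a time translate of $\bm m_\pm$. On $\bm m_\pm(\tau)$ we have $X\sim\pm be^{\lambda\tau}$ as $\tau\to-\infty$. The limit is therefore
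\begin{equation}
\bm m(t_1+u)\to\bm m_{{\rm sgn}\,q_0}\big(u+\lambda^{-1}\ln|q_0|\big).\label{eq:classlimit}
\end{equation}

\emph{Return.} At $t_1+L$, with $L$ large, Eq.~\eqref{eq:classlimit} gives $|X|\le|Y|/2$ and
\begin{equation}
Y=-\frac b{q_0}e^{-\lambda L}\big[1+O(e^{-2\lambda L})\big]+o(1).
\end{equation}
As long as $|X|\le|Y|$ and $|Y|\ge C_0N^{-1/2}$, Eq.~\eqref{eq:XY} gives $\dot Y=-\lambda Y[1+O(Y^2)]$, so $|Y|$ decreases. Equation~\eqref{eq:integral} gives $|XY|\le C(Y^4+1/N)$, which restores $|X|\le|Y|/2$ if $C_0$ is large. Consequently,
\begin{equation}
Y(t)=Y(t_1+L)\,e^{-\lambda(t-t_1-L)}\big[1+O(e^{-2\lambda L})\big]
\end{equation}
until $|Y|=C_0N^{-1/2}$, which happens at $2t_1+O(1)$. Over the remaining bounded interval, the linear part of Eq.~\eqref{eq:XY} is accurate to $O(N^{-3/2})$. Taking $N\to\infty$ and then $L\to\infty$, we find $p(2t_1)\to-1/q_0$. By Eq.~\eqref{eq:integral}, the product $qp$ has the same limit at $0$ and at $2t_1$. Hence
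\begin{equation}
(q,p)(2t_1)\to(-q_0^2p_0,\,-1/q_0).
\end{equation}

The departure and return estimates also give $|\bm m-\bm e_x|\le Ce^{-\lambda L}+o(1)$ for $L\le|u|\le t_1$. Thus Eq.~\eqref{eq:classlimit} is uniform for $|u|\le t_1$. The argument can be restarted at $2t_1$ with $-q_0^2p_0$ in place of $q_0$. Finally, permutation symmetry gives $\hat\rho_{ij}^\W=\E[(1+\bm m\cdot\hat{\bm\sigma})/2]^{\otimes2}+O(1/N)$. Bounded convergence and the symmetry $(y,z)\to(-y,-z)$ prove the DTWA statements in (i) and (ii).

\subsection{Difference of the R\'enyi entropies}

Let $\Pi(u)$ and $\Pi^\W(u)$ be the purities of $\hat\varrho_{q_1}(u)$ and $\hat\varrho_{q_0^2p_0}(u)$. A purity is at least the square of any diagonal matrix element. The element of $\hat\varrho(\tau)$ in the state $\ket{\rightarrow\rightarrow}$ is at least $1-2\sech^2\lambda\tau$. Since $\phi_0(1/p)/|p|$ belongs to $L^{8/7}$, the Hausdorff-Young inequality gives $U\phi_0\in L^8$. By H\"older's inequality,
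\begin{equation}
1-\Pi(u)\le4\int|U\phi_0|^2\sech^2(\lambda u+\ln|q|)\,dq\le4\|U\phi_0\|_8^2\Big[\int\sech^{8/3}(\lambda u+\ln|q|)\,dq\Big]^{3/4}=Ce^{-3\lambda u/4}.
\end{equation}

For the DTWA, $1-\Pi^\W=\E\{1-\Tr[\hat\varrho(\tau)\hat\varrho(\tau')]\}$, where $\tau$ and $\tau'$ are independent copies of $u+\lambda^{-1}\ln|q_0^2p_0|$. The integrand is nonnegative. It is at least $c$ when $|\lambda\tau|\le1$, because $\hat\varrho(\tau)$ is then an equal mixture of two pure states a fixed distance apart. This condition holds whenever $e^{-\lambda u-1}\le q_0^2\le e^{-\lambda u}$ and $1\le|p_0|\le2$. The Gaussian density is positive and continuous, so
\begin{equation}
1-\Pi^\W(u)\ge ce^{-\lambda u/2}\qquad(u\ge0).
\end{equation}

These are the entropy bounds in (iii). They show that $\Delta_\infty=|\Pi^\W-\Pi|/\Pi^\W$ has a positive supremum, which we call $\epsilon_0$. By (i) and (ii), $\Delta(t)=o(1)$ on $[0,2t_1]$ and $\Delta(t)=\Delta_\infty(t-3t_1)+o(1)$ on $[2t_1,4t_1]$, uniformly in $t$. Since $\Delta_\infty(u)\to0$ as $u\to-\infty$, any level $0<\epsilon<\epsilon_0$ is first exceeded at $3t_1+O(1)$.\hfill$\square$

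\section{Derivation of the algebraic bounds}\label{app:algebraic}

In this appendix, we prove Theorems~\ref{th:ising} and \ref{th:heis}. We may assume $1+Jt\le R$, since $\mathcal E$ is bounded.

\subsection{Ising model}

For the exact dynamics, write $\hat\sigma_i^z=\hat b_i+\hat b_i^\dagger$ with $\hat b_i=\hat\sigma_i^z\hat Q_i$, and put $v_i=\|\hat b_i\psi\|=\langle\hat Q_i\rangle^{1/2}$. Energy conservation and Eq.~\eqref{eq:field} give
\begin{equation}
h\sum_iv_i^2=\frac12{\rm Re}\sum_{i,j}k_{ij}\langle\hat b_i^\dagger\hat b_j+\hat b_i^\dagger\hat b_j^\dagger\rangle\le J\sum_iv_i^2+\frac J{2\sqrt N}\sum_iv_i .
\end{equation}
Hence $M^{-1}\sum_iv_i^2\le J^2/[4(h-J)^2N]$. The trace distance of $\hat\rho_{ij}$ from the initial state is at most $2(v_i^2+v_j^2)^{1/2}$. Its mean is therefore $O(N^{-1/2})$ at all times.

For the DTWA, write $\bm s_i(t)=O_i(t)\bm s_i(0)$ with a rotation $O_i$. Shifting a ball by one lattice step changes $O(R^{D-1})$ sites, so
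\begin{equation}
\sum_l|k_{il}-k_{jl}|\le CJ\frac{|i-j|}R,\qquad\|O_i-O_j\|\le CJt\frac{|i-j|}R .\label{eq:lip}
\end{equation}
The second bound follows from the first by Duhamel's formula. Choose an integer $\ell\ge1$ with $\theta\equiv\ell(1+Jt)/R\le1$, and divide the box into blocks with sides between $\ell$ and $2\ell$. Let a bar denote the average over the block containing a site, and let $O_B$ be the rotation of a reference site in block $B$. For $i\in B$,
\begin{equation}
\bar{\bm s}_i(t)=O_B(\bm e_x+\bar{\bm\xi}_i)+O(\theta),\qquad\E|\bar{\bm\xi}_i|^2\le C\ell^{-D},\qquad\E|\bar{\bm s}_i|^2\le1+C(\ell^{-D}+\theta).\label{eq:block}
\end{equation}
Conservation of the mean classical energy gives
\begin{equation}
2h\,\E\sum_i(1-s_i^x)=\E\sum_{i,j}k_{ij}s_i^zs_j^z\le J\,\E\sum_i(\bar s_i^z)^2+CJM\theta .
\end{equation}
In the last step we replaced each spin by its block average, using Eq.~\eqref{eq:lip}, and used that the matrix $(k_{ij})$ has norm at most $J$.

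Let $\Lambda=M^{-1}\sum_i\E|\bar{\bm s}_i-\bm e_x|^2$. Since $|\bar{\bm s}-\bm e_x|^2=|\bar{\bm s}|^2-1+2(1-\bar s^x)$,
\begin{equation}
\Lambda\le C(\ell^{-D}+\theta)+\frac Jh\Lambda .
\end{equation}
For $h>J$ this bounds $\Lambda$ by $C(\ell^{-D}+\theta)$. By Eq.~\eqref{eq:block}, the site average of $\E|O_B\bm e_x-\bm e_x|^2$ obeys the same bound.

It remains to treat the noise on individual sites. Let $i\in B$, and let $j$ be the next site along the first axis. Up to $O(\theta)$, we may replace $O_i$ and $O_j$ by $O_B$ in $\E\bm s_i$, $\E\bm s_j$, and $\E\,\bm s_i\otimes\bm s_j$. Each term containing noise then has the form $\E[GZ_i]$. Here $G$ is a bounded function of $O_B$, and $Z_i$ is $\xi_i^a$, $\xi_j^b$, or $\xi_i^a\xi_j^b$. In each case the $Z_i$ with different $i$ are bounded and orthogonal, so Bessel's inequality gives $\sum_{i\in B}|\E[GZ_i]|^2\le C$. These terms have mean modulus $O(\ell^{-D/2})$.

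Together with the quantum estimate, this proves $\mathcal E\le C(\ell^{-D/2}+\theta^{1/2})$. The choice $\ell=\lfloor[R/(1+Jt)]^{1/(D+1)}\rfloor$ gives Theorem~\ref{th:ising}.\hfill$\square$

\subsection{Heisenberg model}

A global rotation removes the field in both theories. We give the quantum argument; the classical one is identical, with Poisson brackets in place of commutators. For a vector observable, write $\|\bm V\|=\langle\bm V\cdot\bm V\rangle^{1/2}$. Fix $t$ and put $\ell=\lfloor R/(1+Jt)\rfloor$. For an interval $B$ in a row, let $\bm\Sigma_B=\sum_{i\in B}\hat{\bm\sigma}_i$, and define $Z=\max_{|B|\le\ell}\|\bm\Sigma_B\|$. The alternating initial state has $Z(0)\le C\sqrt\ell$.

Choose $j\in B$ and set $\bm G_i=\sum_{l\notin B}(k_{il}-k_{jl})\hat{\bm\sigma}_l$ for $i\in B$. All spins within $B$ are coupled equally, and $\bm\Sigma_B^2$ commutes with each component of $\bm\Sigma_B$. Hence only the part $\frac12\sum_{i\in B}\hat{\bm\sigma}_i\cdot\bm G_i$ of $\hat H$ changes $\bm\Sigma_B^2$, and
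\begin{equation}
\frac d{dt}\|\bm\Sigma_B\|^2=2\,{\rm Re}\sum_{i\in B}\langle\bm\Sigma_B\cdot(\bm G_i\times\hat{\bm\sigma}_i)\rangle\le C\|\bm\Sigma_B\|\sum_{i\in B}\|\bm G_i\| .
\end{equation}
The coefficients in $\bm G_i$ are nonzero in only $O(R^{D-1})$ rows. In each row they are supported on at most two intervals of length at most $\ell$, on which they equal $J/N$ or $-J/N$. Thus $\|\bm G_i\|\le CJZ/R$. Gronwall's inequality gives
\begin{equation}
Z(t')\le Z(0)\,e^{CJ\ell t'/R}\le C\sqrt\ell\qquad(0\le t'\le t).
\end{equation}

The set of sites coupled to a given spin splits into $O(N/\ell)$ intervals of length at most $\ell$. This remains true if one neighbor is omitted. The field acting on either spin of a neighboring pair from outside the pair therefore has norm at most $CJZ/\ell\le CJ\ell^{-1/2}$. The bond within the pair contributes $O(J/N)$. In both theories, every two-site density matrix consequently moves by at most $CJt\,\ell^{-1/2}$ from the common initial state. This proves Theorem~\ref{th:heis}.\hfill$\square$

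\begin{thebibliography}{99}
\bibitem{Browaeys} A. Browaeys and T. Lahaye, Many-body physics with individually controlled Rydberg atoms, Nat. Phys. {\bf 16}, 132 (2020).
\bibitem{Monroe} C. Monroe {\it et al.}, Programmable quantum simulations of spin systems with trapped ions, Rev. Mod. Phys. {\bf 93}, 025001 (2021).
\bibitem{Zeiher} J. Zeiher {\it et al.}, Many-body interferometry of a Rydberg-dressed spin lattice, Nat. Phys. {\bf 12}, 1095 (2016).
\bibitem{Polkovnikov} A. Polkovnikov, Phase space representation of quantum dynamics, Ann. Phys. {\bf 325}, 1790 (2010).
\bibitem{Schachenmayer} J. Schachenmayer, A. Pikovski, and A. M. Rey, Many-body quantum spin dynamics with Monte Carlo trajectories on a discrete phase space, Phys. Rev. X {\bf 5}, 011022 (2015).
\bibitem{Wootters} W. K. Wootters, A Wigner-function formulation of finite-state quantum mechanics, Ann. Phys. {\bf 176}, 1 (1987).
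\bibitem{Kunimi} M. Kunimi, K. Nagao, S. Goto, and I. Danshita, Performance evaluation of the discrete truncated Wigner approximation for quench dynamics of quantum spin systems with long-range interactions, Phys. Rev. Research {\bf 3}, 013060 (2021), arXiv:2008.13481.
\bibitem{Pucci} L. Pucci, A. Roy, and M. Kastner, Simulation of quantum spin dynamics by phase space sampling of Bogoliubov-Born-Green-Kirkwood-Yvon trajectories, Phys. Rev. B {\bf 93}, 174302 (2016).
\bibitem{Sundar} B. Sundar, K. C. Wang, and K. R. A. Hazzard, Analysis of continuous and discrete Wigner approximations for spin dynamics, Phys. Rev. A {\bf 99}, 043627 (2019).
\bibitem{Mori} T. Mori, Prethermalization in the transverse-field Ising chain with long-range interactions, J. Phys. A {\bf 52}, 054001 (2019).
\bibitem{Truong} T.-V. Truong and H.-L. Nguyen, Discrete truncated Wigner approximation of the quantum phase transition in the transverse-field Ising model, arXiv:2611.34004 (2026).
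\bibitem{Mink} C. D. Mink, D. Petrosyan, and M. Fleischhauer, Hybrid discrete-continuous truncated Wigner approximation for driven, dissipative spin systems, arXiv:2203.17120 (2022).
\bibitem{Timofeev} I. Timofeev, D. A. Hryniuk, and M. H. Szyma\'nska, Systematic truncated Wigner approximation for open spin systems reveals long-range order far from equilibrium, arXiv:2610.27462 (2026).
\bibitem{Bouzouina} A. Bouzouina and D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, Duke Math. J. {\bf 111}, 223 (2002).
\bibitem{PPS} T. Paul, M. Pulvirenti, and S. Simonella, On the size of chaos in the mean field dynamics, Arch. Ration. Mech. Anal. {\bf 231}, 285 (2019).
\bibitem{Duerinckx} M. Duerinckx, On the size of chaos via Glauber calculus in the classical mean-field dynamics, Commun. Math. Phys. {\bf 382}, 613 (2021).
\bibitem{Mathew} R. Mathew and E. Tiesinga, Phase-space mixing in dynamically unstable, integrable few-mode quantum systems, arXiv:1705.01702 (2017).
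\bibitem{Paul} T. Paul, \'Echelles de temps pour l'\'evolution quantique \`a petite constante de Planck, arXiv:0901.3200 (2009), Sec.~6.1.
\bibitem{Holm} D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Nonlinear stability of fluid and plasma equilibria, Phys. Rep. {\bf 123}, 1 (1985).
\bibitem{Pickl} P. Pickl, A simple derivation of mean field limits for quantum systems, Lett. Math. Phys. {\bf 97}, 151 (2011).
\bibitem{ReedSimon} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, New York, 1980), Sec.~VIII.7.
\end{thebibliography}

\end{document}
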